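\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Inverse zero-sum theorems for $C_2\oplus C_2\oplus C_{2n}$]{A short proof of the inverse zero-sum theorems for $C_2\oplus C_2\oplus C_{2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Girard and Schmid classified the sequences over $C_2\oplus C_2\oplus C_{2n}$, $n\ge 2$, that are extremal for the Erd\H{o}s--Ginzburg--Ziv constant or for the $\eta$-constant. We obtain both classifications from one elementary argument, which does not use the structure of minimal zero-sum sequences.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a finite abelian group of exponent $\exp(G)$. Every sufficiently long sequence over $G$ contains $\exp(G)$ terms with sum $0$, and the least length that forces this is the Erd\H{o}s--Ginzburg--Ziv constant $\mathsf{s}(G)$. Allowing any number of terms between $1$ and $\exp(G)$ gives the constant $\eta(G)$. The corresponding inverse problems ask for all sequences of length $\mathsf{s}(G)-1$, or $\eta(G)-1$, in which no such terms exist. See \cite{GaoGero} for a survey.

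For $G\simeq C_2\oplus C_2\oplus C_{2n}$ with $n\ge 2$ one has $\eta(G)=2n+4$ and $\mathsf{s}(G)=4n+3$ (see \cite{FGPWZ,FanZhong}, and \cite{GSdirect} for a generalization). Girard and Schmid solved both inverse problems for these groups \cite[Theorems 4.1 and 5.1]{GS}, and theirs is the only proof we know of. They begin with $\eta(G)$, by finding a minimal zero-sum sequence of maximal length inside each extremal sequence. They then invoke Schmid's classification of such sequences \cite[Theorem 3.13]{Schmid} and examine its six families in turn. A second case analysis reduces the problem for $\mathsf{s}(G)$ to the one for $\eta(G)$. Both parts also quote results of Savchev and Chen \cite{SC1,SC2} on sequences of less than extremal length over cyclic groups.

Here we prove the same two theorems, for all $n\ge 2$, in the opposite order. We show directly that an extremal sequence for $\mathsf{s}(G)$ has exactly six distinct terms, which can be labeled so that $x_0+y_0=x_1+y_1=x_2+y_2$. This leads to a single normal form (Proposition \ref{prop}), of which the three families in \cite{GS} are the three instances (Theorem \ref{thm_s}). The result for $\eta(G)$ then follows by adjoining zeros (Theorem \ref{thm_eta}). Neither Schmid's classification nor the results of Savchev and Chen are needed, and the values of the two constants are recovered along the way. The only input is the classical description of the extremal sequences for $\mathsf{s}(C_n)$, whose short derivation from Scherk's inequality is included in Section \ref{sec_cyclic}.

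Several ideas are taken over from \cite{GS}: grouping terms in twos modulo $2G$, comparing the sums of four of the remaining terms, exchanging terms within a coset, and showing that seven terms from distinct cosets have the same double. What is new is that these tools, in the form of Lemma \ref{lem}, determine the whole sequence once they are applied to six suitable terms.

\section{Preliminaries}

We write $[a,b]$ for the set of integers $z$ with $a\le z\le b$, and $C_n$ for a cyclic group of order $n$. Sequences are finite and unordered, and are written multiplicatively, so that $g^k$ stands for $k$ terms equal to $g$. The length, the sum and the set of distinct terms of a sequence $S$ are denoted by $|S|$, $\sigma(S)$ and $\supp(S)$. If $T$ is a subsequence of $S$, we write $T\mid S$, and $ST^{-1}$ is what remains after deleting $T$. Subsequences are \emph{disjoint} if their product is again a subsequence. A term is \emph{repeated} if its multiplicity is at least $2$. Adding $f$ to each term of $S$ gives the translate $f+S$.

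A sequence is \emph{$k$-free} if none of its subsequences of length $k$ has sum $0$. In a group of exponent $k$, this property is invariant under translation. A sequence is \emph{short} if its length lies between $1$ and the exponent of the group.

Throughout, $n\ge 2$ and
\[
G\simeq C_2\oplus C_2\oplus C_{2n},\qquad H=2G\simeq C_n,
\]
and $\pi\colon G\to G/H\simeq C_2^3$ is the canonical map. By a \emph{basis} we mean a triple $(f_1,f_2,f_3)$ of elements of orders $2,2,2n$ with $G=\langle f_1\rangle\oplus\langle f_2\rangle\oplus\langle f_3\rangle$. A \emph{coset} always means a coset of $H$.

A sequence over $G$ with sum in $H$ is called a \emph{pair} if it has length $2$, and a \emph{quadruple} if it has length $4$. Thus two terms form a pair exactly when they lie in the same coset. The sums of disjoint pairs in a $2n$-free sequence form an $n$-free sequence over $H$.

\section{Cyclic groups and an auxiliary result}
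\label{sec_cyclic}

Scherk's inequality \cite{Scherk} states that if $A$ and $B$ are finite subsets of an abelian group, $0\in A\cap B$, and $a+b=0$ with $a\in A$, $b\in B$ holds only for $a=b=0$, then $|A+B|\ge |A|+|B|-1$.

The next theorem is classical \cite{YP,BD}, and the proof below follows a well-known argument of Gao \cite{Gao}. The last assertion is the cyclic case of \cite[Lemma 4.1]{GSdirect}.

\begin{theorem}\label{thm_cyc}
Let $T$ be an $n$-free sequence over $H$ with $|T|\ge 2n-2$. Then $T=g^{n-1}h^{n-1}$, where $h-g$ generates $H$. In particular, replacing one term of $T$ by a different element of $H$ never gives an $n$-free sequence.
\end{theorem}

\begin{proof}
Translate $T$ so that $0$ has the largest multiplicity $m\le n-1$, and write $T=0^mT'$. Any $n$ terms of $T'$ contain a zero-sum subsequence with length in $[1,m]$. Otherwise, distribute them among $m$ sets and adjoin $0$ to each set; by Scherk's inequality the sum of these sets would have at least $n+1$ elements.

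Let $Z$ be a longest zero-sum subsequence of $T'$, possibly empty. If $|Z|\ge n-m$, we could delete zero-sum subsequences of length at most $m$ from $Z$ until its length lies in $[n-m,n]$, and then complete it with zeros to length $n$. Hence $|Z|<n-m$, and $T'Z^{-1}=b_1\cdots b_k$ has length $k\ge |T|-n+1\ge n-1$. By the choice of $Z$, the partial sums $b_1+\dots+b_j$, $j\in[1,k]$, are distinct and nonzero. So $k=n-1$, $|T|=2n-2$, and these sums exhaust $H\setminus\{0\}$ for every ordering of the $b_j$. Interchanging the first two terms affects only the first partial sum. Thus all $b_j$ equal one generator $h$ of $H$, whence $m=n-1$ and $T=0^{n-1}h^{n-1}$.

Finally, changing one term of $g^{n-1}h^{n-1}$ leaves a term of multiplicity $n-2$ if $n\ge3$, and two equal terms if $n=2$. The result is never of the required form.
\end{proof}

The following lemma is our main tool. Its proof adjoins an artificial term to a sequence over $H$ so as to reach the extremal length. This device is familiar from the study of zero-sum free sequences (see, for instance, \cite[Proposition 2.6]{GY}).

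\begin{lemma}\label{lem}
Let $S=P_1\cdots P_{2n-3}R$ be a $2n$-free sequence over $G$, where the $P_i$ are pairs. Put $T=\sigma(P_1)\cdots\sigma(P_{2n-3})$, and let $U\mid R$ be a quadruple.
\begin{enumerate}
\item There is a unique $t\in H$ such that $Tt$ is $n$-free. If $Tt=g^{n-1}h^{n-1}$, then $\sigma(U)=g+h$. In particular, all quadruples in $R$ have the same sum.
\item If a term $x$ of $U$ and a term $x'$ of $SU^{-1}$ lie in the same coset, then $x=x'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $t=-\sigma(T)-\sigma(U)$. As $T$ is $n$-free, a zero-sum subsequence of $Tt$ of length $n$ would have to use the new term. Its complement would then consist of $n-2$ terms of $T$ with sum $\sigma(Tt)=-\sigma(U)$. The corresponding pairs, together with $U$, would give $2n$ terms of $S$ with sum $0$. So $Tt$ is $n$-free. Theorem \ref{thm_cyc} gives the uniqueness of $t$ and the form of $Tt$, and $\sigma(U)=-\sigma(Tt)=g+h$.

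(2) Interchange $x$ and $x'$, and form $Tt$ again as in (1). If $x'$ came from some $P_i$, then $\sigma(P_i)$ changes by $x-x'$ and $t$ is unchanged. Otherwise $T$ is unchanged and $t$ changes by $x-x'$. In both cases we have added $x-x'$ to a single term of $Tt$ and obtained an $n$-free sequence. By Theorem \ref{thm_cyc}, $x=x'$.
\end{proof}

\section{The inverse problem for $\mathsf{s}(C_2\oplus C_2\oplus C_{2n})$}

We state the classification with the parameters used in \cite[Theorem 5.1]{GS}.

\begin{theorem}[Girard--Schmid]\label{thm_s}
One has $\mathsf{s}(G)=4n+3$. The $2n$-free sequences over $G$ of length $4n+2$ are exactly the translates of the following sequences, where $(f_1,f_2,f_3)$ ranges over the bases of $G$:
\begin{enumerate}
\item[$(\mathsf{s}1)$]
$0^{2\alpha+1}f_2^{2n-2\alpha-1}f_3^{2n-1-2\beta}(f_3+f_2)^{2\beta+1}(af_3+f_1)\bigl((1-a)f_3+f_2+f_1\bigr)$, where $a\in[2,n-1]$ and $\alpha,\beta\in[0,n-1]$;
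\item[$(\mathsf{s}2)$]
$0^{2n-1}f_3^{2n-1}(af_3+f_2)\bigl((1-a)f_3+f_2\bigr)(bf_3+f_1)\bigl((1-b)f_3+f_1\bigr)$, where $2\le b\le a\le n-1$;
\item[$(\mathsf{s}3)$]
$0^{2\alpha+1}f_1^{2\beta+1}f_2^{2\gamma+1}(f_3+S')$, where $\alpha,\beta,\gamma\in[0,n-1]$ have sum $n-1$, and $S'$ is a sequence over $\langle f_1,f_2\rangle$ of length $2n+1$ with $\sigma(S')\notin\supp(S')$.
\end{enumerate}
\end{theorem}

The three families can be treated at once. Call a sequence \emph{standard} if it equals
\begin{equation}\label{standard}
\prod_{i=0}^{2}(e_i+a_iw)^{2\alpha_i+1}\bigl(e_i+(1-a_i)w\bigr)^{2\beta_i+1},
\end{equation}
where
\begin{itemize}
\item $e_0=0$ and $(e_1,e_2,w)$ is a basis;
\item $a_0=0$ and $a_1,a_2\in\{0\}\cup[2,n-1]$;
\item the $\alpha_i$ and $\beta_i$ are nonnegative integers with $\sum_i\alpha_i=\sum_i\beta_i=n-1$, and $\alpha_i=\beta_i=0$ whenever $a_i\ne0$.
\end{itemize}
Such a sequence has length $4n+2$, and the six elements displayed in \eqref{standard} are distinct.

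\begin{proposition}\label{prop}
Every standard sequence is $2n$-free. Conversely, if $S$ is a $2n$-free sequence over $G$ of length $4n+2$, then $S$ has a repeated term, and $-f+S$ is standard for every repeated term $f$ of $S$.
\end{proposition}

\begin{proof}
Suppose that \eqref{standard} has a zero-sum subsequence $Z$ of length $2n$. The number of terms of $Z$ in $e_i+\langle w\rangle$ is even for $i=1,2$, and hence for $i=0$. If $a_i\neq0$, then $Z$ therefore contains both or neither of the two terms with index $i$. Their sum is $w$, so we may replace them by $e_i$ and $e_i+w$. Thus we may assume $a_1=a_2=0$. Now the coefficient of $w$ in each term is $0$ or $1$, and so it is the same for all $2n$ terms of $Z$. Hence $Z$ divides $\prod_i e_i^{2\alpha_i+1}$ or $\prod_i(e_i+w)^{2\beta_i+1}$. Since its multiplicities are even, $|Z|\le 2n-2$, a contradiction.

We prove the converse in three steps.

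\medskip
\textbf{Step 1.} \emph{Choosing six terms.}
Let $k$ be the number of cosets that contain an odd number of terms of $S$. Then $S$ contains $(4n+2-k)/2$ disjoint pairs. By Theorem \ref{thm_cyc} this number is at most $2n-2$, so $k\ge6$. Choose six of these $k$ cosets, and let $X\mid S$ consist of one term from each.

Let $\delta\in G/H$ be the difference of the two cosets not chosen. Adding $\delta$ interchanges these two, and so matches up the other six. We can therefore write
\[
X=x_0y_0x_1y_1x_2y_2\quad\text{with}\quad \pi(x_i+y_i)=\delta\ne0 .
\]
The three sequences $x_iy_ix_jy_j$ with $i<j$ are quadruples, and each term of $X$ lies in exactly two of them.

The sequence $SX^{-1}$ has $4n-4$ terms, with an even number in each chosen coset. Pairing leaves at most two of them over, so it contains $2n-3$ disjoint pairs, and Lemma \ref{lem} applies to our three quadruples. By part (1) they have the same sum, that is,
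\[
x_0+y_0=x_1+y_1=x_2+y_2=:w .
\]
By part (2), every term of $S$ in a chosen coset belongs to $\supp(X)$.

\medskip
\textbf{Step 2.} \emph{All terms of $S$ lie in the chosen cosets.}
Suppose not, and let $z$ be any term outside them. Pairing the $4n-5$ terms of $S(Xz)^{-1}$ again leaves at most two over, hence exactly one, and yields $2n-3$ disjoint pairs. By Lemma \ref{lem}(1), every quadruple in $Xz$ has sum $2w$. Any six terms of $Xz$ lie in distinct cosets, so, just like $X$, they are covered exactly twice by three quadruples. Consequently
\[
2\bigl(\sigma(Xz)-y\bigr)=6w\quad\text{for every term $y$ of $Xz$},
\]
and all terms of $Xz$ have the same double $2x_0$.

As $z$ was arbitrary, $\supp(S)\subset x_0+K$, where $K=\{y\in G\colon 2y=0\}$ is a subgroup of order $8$. Since $S$ meets at least seven cosets, $\pi$ is injective on $K$. So $H$ has no element of order $2$, and $n\ge 3$. Having at most eight distinct terms, $S$ contains $(4n+2-8)/2=2n-3\ge n$ disjoint subsequences of the form $y^2$. Each has sum $2x_0$, so $n$ of them form a zero-sum subsequence of length $2n$, a contradiction.

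\medskip
\textbf{Step 3.} \emph{Choosing a basis.}
We now know that
\[
S=\prod_{i=0}^2x_i^{2\alpha_i+1}y_i^{2\beta_i+1}
\]
with nonnegative integers $\alpha_i,\beta_i$. As $|S|>6$, there is a repeated term; let $f$ be any such term. Translating by $-f$ (which replaces $w$ by $w-2f$) and relabeling, we may assume that $f=x_0=0$.

Split $SX^{-1}$ into $2n-2$ pairs of the form $y^2$. Their sums form an $n$-free sequence containing $0$, so by Theorem \ref{thm_cyc}
\begin{equation}\label{doubles}
\prod_{i=0}^2(2x_i)^{\alpha_i}(2y_i)^{\beta_i}=0^{n-1}h^{n-1}
\end{equation}
for a generator $h$ of $H$. Lemma \ref{lem}(1), applied with all but one of these pairs and with $U=x_0y_0x_1y_1$, gives $2w=h$. Since $\pi(w)=\delta$, the subgroup $\langle w\rangle=H\cup(w+H)$ has order $2n$, and $x_0=0,x_1,x_2$ have distinct images in $G/\langle w\rangle\simeq C_2^2$.

Write $2x_i=a_ih$ with $a_i\in[0,n-1]$. Then $a_0=0$ and $2y_i=(1-a_i)h$. If $a_i=1$, interchange the names of $x_i$ and $y_i$, and of $\alpha_i$ and $\beta_i$; this makes $a_i=0$. The elements $e_i=x_i-a_iw$ satisfy $e_0=0$ and $2e_i=0$, and the images of $e_1,e_2$ generate $G/\langle w\rangle$. Hence $(e_1,e_2,w)$ is a basis, and
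\[
x_i=e_i+a_iw,\qquad y_i=w-x_i=e_i+(1-a_i)w .
\]
If $a_i\in[2,n-1]$, then neither $2x_i$ nor $2y_i$ lies in $\{0,h\}$, so $\alpha_i=\beta_i=0$ by \eqref{doubles}. If $a_i=0$, then $2x_i=0$ and $2y_i=h$. Thus \eqref{doubles} gives $\sum_i\alpha_i=\sum_i\beta_i=n-1$, and $S$ is standard.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_s}]
By Proposition \ref{prop}, the classification follows once we check that the standard sequences are exactly those listed in $(\mathsf{s}1)$--$(\mathsf{s}3)$. Note that the indices $1$ and $2$ play symmetric roles in \eqref{standard}.

The standard sequences with $a_1=a\ne0$ and $a_2=0$ are those in $(\mathsf{s}1)$. Take $\alpha=\alpha_0$, $\beta=\beta_0$ and $(f_1,f_2,f_3)=(e_1+ae_2,e_2,w+e_2)$; this change of basis is its own inverse.

The standard sequences with $a_2\ge a_1\ge2$ are those in $(\mathsf{s}2)$. Take $a=a_2$, $b=a_1$ and $(f_1,f_2,f_3)=(e_1,e_2,w)$.

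A standard sequence with $a_1=a_2=0$ has the form $(\mathsf{s}3)$, with $(f_1,f_2,f_3)=(e_1,e_2,w)$ and $S'=\prod_ie_i^{2\beta_i+1}$, because $\sigma(S')=e_1+e_2$. Conversely, take a sequence in $(\mathsf{s}3)$. For $d\in\langle f_1,f_2\rangle$, replacing $f_3$ by $f_3+d$ and $S'$ by $d+S'$ leaves this sequence unchanged and translates both $\sigma(S')$ and $\supp(S')$ by $d$. So we may assume $\sigma(S')=f_1+f_2$. Then $\supp(S')\subset\{0,f_1,f_2\}$, the multiplicities of $f_1$ and $f_2$ in $S'$ are odd, and so is that of $0$, because $|S'|$ is odd. Hence the sequence is standard with $a_1=a_2=0$.

Finally, standard sequences exist, so $\mathsf{s}(G)\ge4n+3$. Suppose that $S$ is $2n$-free of length $4n+3$, and let $x$ be one of its terms. Then $Sx^{-1}$ is a translate of a standard sequence, so it has at least two distinct terms of odd multiplicity at least $3$. Let $y\ne x$ be one of them. Its multiplicity in $Sy^{-1}$ is positive and even, contrary to Proposition \ref{prop}.
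\end{proof}

\section{The inverse problem for $\eta(C_2\oplus C_2\oplus C_{2n})$}

It remains to deduce \cite[Theorem 4.1]{GS}. We adjoin zeros, as in the usual proof of the inequality $\mathsf{s}(G)\ge\eta(G)+\exp(G)-1$.

\begin{theorem}[Girard--Schmid]\label{thm_eta}
One has $\eta(G)=2n+4$. The sequences over $G$ of length $2n+3$ without a short zero-sum subsequence are exactly the following, where $(f_1,f_2,f_3)$ ranges over the bases of $G$:
\begin{enumerate}
\item[$(\eta1)$]
$f_3^{2n-1-2v}(f_3+f_2)^{2v+1}f_2(af_3+f_1)\bigl((1-a)f_3+f_2+f_1\bigr)$, where $a\in[2,n-1]$ and $v\in[0,n-1]$;
\item[$(\eta2)$]
$f_3^{2n-1}(af_3+f_2)\bigl((1-a)f_3+f_2\bigr)(bf_3+f_1)\bigl((1-b)f_3+f_1\bigr)$, where $2\le b\le a\le n-1$;
\item[$(\eta3)$]
$f_1f_2(f_3+S')$, where $S'$ is a sequence over $\langle f_1,f_2\rangle$ of length $2n+1$ with $\sigma(S')\notin\supp(S')$.
\end{enumerate}
\end{theorem}

\begin{proof}
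A sequence $S$ has no short zero-sum subsequence if and only if $0^{2n-1}S$ is $2n$-free. By Theorem \ref{thm_s} this requires $|S|\le2n+3$. Let $|S|=2n+3$. Since $0$ is a repeated term of $0^{2n-1}S$, Proposition \ref{prop} shows that this sequence is $2n$-free if and only if it is itself standard, that is, listed in $(\mathsf{s}1)$--$(\mathsf{s}3)$. The listed sequences divisible by $0^{2n-1}$ are those in $(\mathsf{s}2)$, and those in $(\mathsf{s}1)$ and $(\mathsf{s}3)$ with $\alpha=n-1$. Deleting $0^{2n-1}$ from them gives $(\eta1)$--$(\eta3)$. The last family is nonempty for every $n\ge2$, so $\eta(G)=2n+4$.
\end{proof}

\end{document}
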